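\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Kv}{K_\infty}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Successive minima in function fields]
{Successive minima in function fields,\\ one coefficient at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

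\begin{abstract}
We give a short, self-contained proof of the theorem of Roy and
Waldschmidt which identifies the maps of successive minima over a field
of rational functions with the integral $n$-systems. Both inclusions
come from a determinant estimate and one step of Gaussian elimination.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the parametric geometry of numbers of Schmidt and Summerer
\cite{SS2009,SS2013}, the approximation properties of a point of $\bR^n$
are read from the successive minima of a one-parameter family of convex
bodies. Roy \cite{R2015} showed that the logarithms of these minima are
described, up to bounded error, by piecewise linear maps called
$n$-systems, and that every $n$-system occurs. Over a field of rational
functions, Roy and Waldschmidt \cite{RW2017} obtained the same
description with no error term. The purpose of this note is to give a
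simpler proof of their theorem.

Fix an integer $n\ge2$, write $\bN=\{0,1,2,\dots\}$, and let
$\ue_1,\dots,\ue_n$ be the standard basis vectors, over any ring. A map
$\uP=(P_1,\dots,P_n)\colon[0,\infty)\to\bR^n$ is an \emph{$n$-system} if
the following conditions hold at every $q\ge0$.
\begin{itemize}
\item[(S1)] The coordinates of $\uP(q)$ have sum $q$, and
 $0\le P_1(q)\le\cdots\le P_n(q)$.
\item[(S2)] There are indices $k$ and $\ell$ such that, for all $t\ge0$
 close enough to $q$, the difference $\uP(t)-\uP(q)$ equals
 $(t-q)\ue_\ell$ if $t\le q$, and $(t-q)\ue_k$ if $t\ge q$.
\item[(S3)] If $q>0$ and $\ell<k$ in (S2), then
 $P_\ell(q)=\cdots=P_k(q)$.
\end{itemize}
We call it \emph{integral} if moreover $\uP(\bN)\subseteq\bZ^n$.

Let $F$ be any field, and put $A=F[T]$, $K=F(T)$ and $\Kv=F((1/T))$.
The degree of an element $\ux$ of $\Kv$ or of $\Kv^n$ is the largest
exponent of $T$ which occurs in it, with $\deg 0=-\infty$, and its norm
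is $\norm{\ux}=\ee^{\deg\ux}$. Given $\uu\in\Kv^n$ of norm $1$, we set
\[
 L_\ux(q)=\max\{\deg\ux,\ q+\deg(\uu\cdot\ux)\}
 \qquad(\ux\in A^n,\ q\ge0),
\]
where $\uu\cdot\ux=u_1x_1+\cdots+u_nx_n$. Thus $L_\ux(q)\le t$ means
that $\norm{\ux}\le\ee^t$ and $\norm{\uu\cdot\ux}\le\ee^{t-q}$. For
$i=1,\dots,n$, let $L_{\uu,i}(q)$ be the least $t$ for which this holds
for $i$ points of $A^n$ that are linearly independent over $K$. It
exists because, for $\ux\neq0$, the number $L_\ux(q)$ is a non-negative
element of $\bZ\cup(q+\bZ)$. We write
$\uL_\uu=(L_{\uu,1},\dots,L_{\uu,n})$.

\begin{theoremA}[Roy and Waldschmidt]
A map $\uP\colon[0,\infty)\to\bR^n$ is equal to $\uL_\uu$ for some
$\uu\in\Kv^n$ of norm $1$ if and only if it is an integral $n$-system.
\end{theoremA}

The only earlier proof that we know is the one in
\cite[\S\S2--3]{RW2017}. Its first half rests on Mahler's analogue
\cite{Ma1941} of Minkowski's second theorem and on the theory of compound
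bodies. Its second half is a separate construction, which requires
orthogonal families, dual bases and estimates for a projective distance.

None of these tools is needed here. In Section \ref{sec:minima}, we
attach an element of $F$, its residual, to each vector of a basis
realizing the minima at an integer $q$. The minimum which grows on
$[q,q+1]$ starts from the lowest level that carries a non-zero residual.
The vector which has just grown keeps its non-zero residual, and this is
condition (S3). In Section \ref{sec:converse}, we see that the other
$n-1$ residuals can be given arbitrary values through the coefficient of
$T^{-q}$ in $\uu$, and this is the converse.

The ingredients have antecedents. Lemma \ref{lemma:det} is the easy half
of Mahler's theorem. Written in the variable $1/T$, the elimination in
Lemma \ref{lemma:step} is the basic step in the algorithms for
Hermite--Pad\'e approximation of Van Barel and Bultheel \cite{VB1991},
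Beckermann \cite{Be1992}, and Beckermann and Labahn \cite{BL1994}.
Steering such an algorithm by the choice of the next coefficient is
familiar in the theory of linear complexity, where residuals are called
discrepancies (see \cite{Mas1969}, and \cite{WN2008} for a link with
successive minima). In particular, Vielhaber and Canales Chac\'on
\cite[Proposition 2 and \S4]{VC2007} use it to prescribe the lower and
upper limits of the normalized linear complexity of a multisequence over
a finite field. Our contribution is to show that these devices yield the
whole of Theorem A.

For completeness, Section \ref{sec:exp} also recovers the second theorem
of \cite{RW2017}.

\begin{theoremB}[Roy and Waldschmidt]
Let $F$ be of characteristic zero, and let
$\uu=(\ee^{\omega_1/T},\dots,\ee^{\omega_n/T})$ with
$\omega_1,\dots,\omega_n\in F$ distinct. Then $\uu$ has norm $1$, and
$\uL_\uu$ is the only integral $n$-system $\uP$ such that
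$P_1(q)=\lfloor q/n\rfloor$ and $P_n(q)=\lceil q/n\rceil$ for all
$q\in\bN$.
\end{theoremB}

\section{Growth of the successive minima}
\label{sec:minima}

Throughout this section, $\uu$ is a fixed point of $\Kv^n$ of norm $1$.
We show that $\uL_\uu$ is an integral $n$-system.

\subsection{A determinant estimate}
The first lemma allows us to compute the minima from upper bounds alone.

\begin{lemma}
\label{lemma:det}
Let $\ux_1,\dots,\ux_n\in A^n$ be linearly independent, and let $q\ge0$
and $p_1,\dots,p_n$ be real numbers with $L_{\ux_i}(q)\le p_i$ for each
$i$. Then $p_1+\cdots+p_n\ge q$. If this is an equality and
$p_1\le\cdots\le p_n$, then $\uL_\uu(q)=(p_1,\dots,p_n)$.
\end{lemma}

\begin{proof}
The matrix with rows $\ux_1,\dots,\ux_n$ has a non-zero determinant
$\Delta\in A$. Choose $j$ with $\deg u_j=0$, and replace the $j$-th entry
of each row $\ux_i$ by $\uu\cdot\ux_i$. The determinant becomes
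$u_j\Delta$. In the $i$-th row, the new entry has degree at most $p_i-q$
and the others have degree at most $p_i$. Hence
\[
 0\le\deg(u_j\Delta)\le p_1+\cdots+p_n-q.
\]
We can choose successively linearly independent points
$\uy_1,\dots,\uy_n\in A^n$ with $L_{\uy_i}(q)\le L_{\uu,i}(q)$, so this
inequality also gives $\sum_iL_{\uu,i}(q)\ge q$. If
$p_1\le\cdots\le p_n$, then $L_{\uu,i}(q)\le p_i$ for each $i$ by
definition, and the second assertion follows.
\end{proof}

\subsection{The elimination step}
Let $q\in\bN$. A \emph{$q$-basis} for $\uu$ is a basis
$(\ux_1,\dots,\ux_n)$ of $A^n$ for which there are integers
$p_1\le\cdots\le p_n$ of sum $q$ with $L_{\ux_i}(q)\le p_i$ for each $i$.
By Lemma \ref{lemma:det}, we then have $(p_1,\dots,p_n)=\uL_\uu(q)$.
Define $\ua_i\in F^n$ and $r_i\in F$ by
\[
 \ux_i=\ua_iT^{p_i}+\cdots \et \uu\cdot\ux_i=r_iT^{p_i-q}+\cdots,
\]
where the dots stand for terms with smaller exponents. We call $p_i$ the
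\emph{level} of $\ux_i$, $\ua_i$ its \emph{top coefficient} and $r_i$ its
\emph{residual}. Note that $\ua_i$ or $r_i$ may be zero.

\begin{lemma}
\label{lemma:step}
The residuals of a $q$-basis are not all zero. Put
$h=\min\{p_i\,;\,r_i\neq0\}$, and let $k$ be the largest index with
$p_k=h$. Then
\begin{itemize}
\item[(i)] $\uL_\uu(t)=\uL_\uu(q)+(t-q)\ue_k$ for each $t\in[q,q+1]$;
\item[(ii)] there is a $(q+1)$-basis whose $k$-th vector has top
 coefficient zero and a non-zero residual.
\end{itemize}
\end{lemma}

\begin{proof}
If $r_i=0$, then $L_{\ux_i}(q+1)\le p_i$. By Lemma \ref{lemma:det}, this
cannot hold for every $i$, as $p_1+\cdots+p_n<q+1$. So $h$ is defined.
After exchanging two vectors of level $h$ if necessary, we have
$r_k\neq0$. Set
\begin{equation}
\label{eq:elim}
 \uy_k=\ux_k \et
 \uy_i=\ux_i-\frac{r_i}{r_k}\,T^{p_i-h}\ux_k \quad(i\neq k).
\end{equation}
These points form a basis of $A^n$, because $r_i=0$ whenever $p_i<h$.
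For $i\neq k$, we have $\deg\uy_i\le p_i$ and, since the terms in
$T^{p_i-q}$ cancel, $\deg(\uu\cdot\uy_i)\le p_i-q-1$. Thus, for each
$t\in[q,q+1]$,
\[
 L_{\uy_i}(t)\le p_i\quad(i\neq k) \et L_{\uy_k}(t)\le p_k+t-q.
\]
These $n$ upper bounds have sum $t$. They are in non-decreasing order,
because $p_i\ge p_k+1$ for $i>k$. So Lemma \ref{lemma:det} gives (i).
Taking $t=q+1$, we see that $(\uy_1,\dots,\uy_n)$ is a $(q+1)$-basis in
which $\uy_k=\ux_k$ has level $h+1$. The top coefficient of $\uy_k$ is
zero since $\deg\ux_k\le h$, and its residual is still $r_k$ since
$(h+1)-(q+1)=h-q$.
\end{proof}

\begin{theorem}
\label{thm:direct}
For each $q\in\bN$ there is a $q$-basis for $\uu$, and $\uL_\uu$ is an
integral $n$-system.
\end{theorem}

\begin{proof}
Since $(\ue_1,\dots,\ue_n)$ is a $0$-basis, Lemma \ref{lemma:step}\,(ii)
yields a $q$-basis for each $q\in\bN$. Starting from $\uL_\uu(0)=0$,
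part (i) then shows that $\uL_\uu$ maps $\bN$ to $\bZ^n$ and satisfies
(S1) and (S2), with $k=\ell$ at each $q\notin\bN$. Now let $q\ge1$ be an
integer, and let $\ell$ and $k$ be the indices of the components which
grow on $[q-1,q]$ and on $[q,q+1]$ respectively. The lemma at $q-1$
provides a $q$-basis with $r_\ell\neq0$. Applied to this basis, it gives
$p_k=h\le p_\ell$. If $\ell<k$, this forces $p_\ell=\cdots=p_k$, which is
(S3).
\end{proof}

\section{The converse}
\label{sec:converse}

We now realize a given integral $n$-system by choosing the coefficients
of $\uu$ one after the other.

\subsection{Changing one coefficient}
Let $\uu,\uu'\in\Kv^n$ have norm $1$, and let $q\in\bN$. If
$\deg(\uu'-\uu)\le-q$ and $0\le t\le q$, then
$t+\deg((\uu'-\uu)\cdot\ux)\le\deg\ux$ for each $\ux\in A^n$, so that
$L_\ux(t)$ is the same for $\uu$ and for $\uu'$. The two points then have
the same $q$-bases, and
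\begin{equation}
\label{eq:stable}
 \uL_{\uu'}=\uL_\uu \ \text{ on $[0,q]$}
 \quad\text{whenever}\quad \deg(\uu'-\uu)\le-q.
\end{equation}
The residuals, on the other hand, can be changed almost at will.

\begin{lemma}
\label{lemma:free}
Let $q\ge1$, and let $(\ux_1,\dots,\ux_n)$ be a $q$-basis for $\uu$ with
$\ua_\ell=0$ and $r_\ell\neq0$ for some $\ell$. For any
$r'_1,\dots,r'_n\in F$ with $r'_\ell=r_\ell$, there exists $\uw\in F^n$
such that this basis has residuals $r'_1,\dots,r'_n$ with respect to
$\uu+T^{-q}\uw$.
\end{lemma}

\begin{proof}
The point $\uu+T^{-q}\uw$ has norm $1$, and the residuals with respect to
it are $r_i+\uw\cdot\ua_i$. So it suffices to show that the vectors
$\ua_i$ with $i\neq\ell$ are linearly independent over $F$. Suppose that
$\sum_{i\neq\ell}c_i\ua_i=0$ is a non-trivial relation. As $\ua_\ell=0$
and $r_\ell\neq0$, there is a $c_\ell\in F$ such that
\[
 c_1\ua_1+\cdots+c_n\ua_n=0 \et c_1r_1+\cdots+c_nr_n=0.
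\]
Let $j$ be the largest index with $c_j\neq0$. By these two relations, the
point $\uy=\sum_{i\le j}c_iT^{p_j-p_i}\ux_i$ of $A^n$ satisfies
$L_\uy(q)\le p_j-1$. Replacing $\ux_j$ by $\uy$, we obtain $n$ linearly
independent points with upper bounds of sum $q-1$, contrary to
Lemma \ref{lemma:det}.
\end{proof}

\subsection{Realization of a system}
Together with Theorem \ref{thm:direct}, the next statement proves
Theorem A.

\begin{theorem}
\label{thm:converse}
Each integral $n$-system $\uP$ is equal to $\uL_\uu$ for some
$\uu\in\Kv^n$ of norm $1$.
\end{theorem}

\begin{proof}
By (S2), the components of $\uP$ are non-decreasing. For $q\in\bN$, their
increments over $[q,q+1]$ are integers of sum $1$. So all of them but
one are constant there, and (S1) gives an index $k_q$ such that
\begin{equation}
\label{eq:P}
 \uP(t)=\uP(q)+(t-q)\ue_{k_q}\qquad(q\le t\le q+1).
\end{equation}
Since the coordinates of $\uP(q+1)$ are in non-decreasing order, $k_q$ is
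the largest index $i$ with $P_i(q)=P_{k_q}(q)$. In particular $k_0=n$,
and so all integral $n$-systems agree on $[0,1]$.

We construct points $\uu_1,\uu_2,\dots$ of norm $1$ with
$\uL_{\uu_q}=\uP$ on $[0,q]$. By Theorem \ref{thm:direct}, we may take
$\uu_1=\ue_n$. Suppose that $\uu_q$ is given, and write $\ell=k_{q-1}$,
$k=k_q$ and $\uP(q)=(p_1,\dots,p_n)$. We have $p_k\le p_\ell$, by (S1) if
$k\le\ell$ and by (S3) otherwise. Lemma \ref{lemma:step}, applied to a
$(q-1)$-basis for $\uu_q$, provides a $q$-basis with $\ua_\ell=0$ and
$r_\ell\neq0$. By Lemma \ref{lemma:free}, there exists $\uw_q\in F^n$
such that, with respect to
\[
 \uu_{q+1}=\uu_q+T^{-q}\uw_q,
\]
the non-zero residuals of this basis are exactly those with index in
$\{k,\ell\}$. The lowest level with a non-zero residual is then $p_k$,
and $k$ is the largest index of that level. Hence \eqref{eq:stable},
Lemma \ref{lemma:step}\,(i) and \eqref{eq:P} show that
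$\uL_{\uu_{q+1}}=\uP$ on $[0,q+1]$.

Finally, the point $\uu=\ue_n+\sum_{q\ge1}T^{-q}\uw_q$ has norm $1$ and
satisfies $\deg(\uu-\uu_q)\le-q$ for each $q\ge1$. By \eqref{eq:stable},
we conclude that $\uL_\uu=\uP$.
\end{proof}

\begin{remark}
The construction also shows, as in \cite[\S3.4]{RW2017}, that a single
point of $\bZ[[1/T]]^n$ realizes $\uP$ over every field. Start from the
$1$-basis $(\ue_1,\dots,\ue_n)$ for $\uu_1$, update it by
\eqref{eq:elim}, and choose $r'_k=-r_\ell$ whenever $k\neq\ell$. The
update does nothing if $k=\ell$. Otherwise it replaces $\ux_\ell$ by
$\ux_\ell+T^{p_\ell-p_k}\ux_k$, which is the type of substitution used in
\cite[\S3.2]{RW2017}. By induction, we always have $r_\ell=\pm1$, and the
$\ua_i$ with $i\neq\ell$ are $\ue_1,\dots,\ue_{n-1}$ in some order. So we
may take $\uw_q=\sum_{i\neq\ell}(r'_i-r_i)\ua_i$. The whole recursion
then takes place over $\bZ$ and does not depend on $F$.
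\end{remark}

\section{Exponential series}
\label{sec:exp}

We deduce Theorem B as in \cite[\S5]{RW2017}, except that the appeal to
perfect systems is replaced by the classical argument based on the
differential equation of an exponential polynomial.

\begin{proof}[Proof of Theorem B]
Put $z=1/T$ and $D=d/dz$. The series $\ee^{\omega_iz}\in F[[z]]$ have
constant term $1$, so $\norm{\uu}=1$. Suppose that $L_{\uu,1}(mn)<m$ for
some integer $m\ge1$, and choose a non-zero $\ux\in A^n$ with
$L_\ux(mn)\le m-1$. Then the coordinates $b_1,\dots,b_n$ of $z^{m-1}\ux$
are polynomials in $z$ of degree less than $m$, and
$R=\sum_ib_i\ee^{\omega_iz}$ is divisible by $z^{mn}$. Since $R$ is
annihilated by $\prod_i(D-\omega_i)^m$, its derivatives at $0$ satisfy a
monic linear recurrence of order $mn$. The first $mn$ of them vanish, and
so $R=0$. However, if $b_j\neq0$, then
\[
 \prod_{i\neq j}(D-\omega_i)^m R
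 =\ee^{\omega_jz}\prod_{i\neq j}(D+\omega_j-\omega_i)^m\,b_j\neq0,
\]
because each operator $D+\omega_j-\omega_i$ with $i\neq j$ preserves the
degree of a polynomial in $z$. This is a contradiction.

By Theorem A and (S1), it follows that $\uL_\uu(mn)=(m,\dots,m)$ for each
$m\in\bN$. For an integer $q$ with $mn<q<(m+1)n$, the coordinates of
$\uL_\uu(q)$ therefore belong to $\{m,m+1\}$, and both values occur since
their sum is $q$. This gives the stated formulas for the first and last
components. Conversely, for an integral $n$-system $\uP$, these formulas
and (S1) determine $\uP$ on $\bN$, hence everywhere by \eqref{eq:P}.
\end{proof}

\end{document}
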